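\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\DD}{{\mathcal D}}
\newcommand{\OO}{{\mathcal O}}
\renewcommand{\SS}{{\mathcal S}}
\newcommand{\Ber}{\operatorname{Ber}}
\newcommand{\ber}{\operatorname{ber}}
\newcommand{\Det}{\operatorname{Det}}
\newcommand{\per}{\operatorname{per}}
\newcommand{\bos}{\operatorname{bos}}
\newcommand{\ov}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\ot}{\otimes}
\newcommand{\om}{\omega}
\newcommand{\La}{\Lambda}

\numberwithin{equation}{section}

\title[Regularity of the supermeasure]
{An elementary proof of the regularity of the superstring supermeasure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

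\begin{abstract}
Felder, Kazhdan and Polishchuk proved that the superstring supermeasure has no
pole along the theta-null divisor in genus $g\le 11$, and Deligne removed the
bound on the genus by an argument in the derived category. We give an
elementary proof for all $g\ge 2$. By Hartogs' theorem one may assume that only
one of the two theta-characteristics has sections. The supermeasure is then the
fifth power of the inverse Berezinian of a matrix of periods and polar parts,
and the even block of this matrix is invertible.
\end{abstract}

\maketitle

\section{Introduction}

Perturbative superstring theory builds its genus $g$ amplitudes from the moduli
space of supercurves, a smooth superstack of dimension $3g-3|2g-2$ (see
\cite{CR,LR} and the survey \cite{W-notes}). A point of this space is a pair
$(C,L)$ consisting of a curve and a theta-characteristic. The vacuum amplitude
involves the component $\SS^+$ on which $L$ is even. We write $\pi\colon X\to\SS^+$
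for the universal supercurve and $\Ber_1$ for the Berezinian of
$R\pi_*\om_{X/\SS^+}$.

The integrand of the vacuum amplitude, called the {\it supermeasure}, lives on
$\SS^+\times\ov{\SS^+}$ near the {\it quasi-diagonal}, the locus where the two
underlying curves coincide. Pairing the periods of differentials on the two
factors and inverting the determinant, one obtains a section $s$ of
$\Ber_1\boxtimes\ov{\Ber_1}$. The super Mumford isomorphism \cite{V} turns $s^5$
into the supermeasure. This construction breaks down when either of the two
points lies on the theta-null divisor $\DD=\{h^0(L)>0\}$. Confirming a
prediction of Witten \cite{W-measures}, Felder, Kazhdan and Polishchuk
\cite[Thm.\ 5.2]{FKP} proved that the supermeasure is meromorphic, and that it
is regular if $g\le 11$. They bound the pole of the superperiod matrix by a
Pfaffian coming from a symplectic reduction, and then count odd variables.

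Deligne later showed that $s$ itself is regular in every genus. His proof is
presented in \cite[Sec.\ 2.2]{FKP2} and is extended to punctured supercurves in
\cite{D}. He extends the pairing to a morphism in the derived category, from a
modification of $R\pi_*\om_{X/\SS^+}$ to the derived dual of its conjugate. He then
computes the cohomology of the derived fibers of the cone, and deduces that the
cone is locally quasi-isomorphic to a two-term complex of purely odd bundles.
This exhibits $s$ as an ordinary determinant.

In this paper we prove the regularity of $s$ for all $g\ge 2$ by an elementary
argument (see Theorem \ref{main-thm}). This gives both assertions of
\cite[Thm.\ 5.2]{FKP}, as well as Deligne's strengthening.

The proof has two steps. First, $s$ could only be singular along
$\DD\times\ov{\SS^+}$ and $\SS^+\times\ov{\DD}$, and these divisors meet in
codimension two. By Hartogs' theorem we never have to let both factors
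degenerate at once. So we may assume that the differentials on the second
factor form a vector bundle, and then they merely supply $g$ linear forms in
the periods of the first. Second, periods make sense for differentials with a
pole at one point. Sending such a differential to its polar part and to the
values of the $g$ linear forms, we get a square matrix $T$ with regular entries
such that $s=\ber(T)^{-1}$. The even block of $T$ is invertible, and so
$\ber(T)^{-1}$ is regular. The derived period map, the derived dual, the cone
and its minimal model are not needed, and neither is any information on the
poles of the superperiod matrix.

The idea that a degeneration confined to odd directions gives $s$ a zero rather
than a pole is Deligne's. Here it takes the form of a standard fact: the inverse
Berezinian is defined as soon as the even block is invertible (see, e.g.,
\cite{BR}). This fact and Hartogs' theorem were both used by Donagi and Ott
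\cite[Sec.\ 7]{DO} for supercurves with at least four Ramond punctures (see also
\cite[Prop.\ 4.2]{O}). In their setting the whole locus where the cohomology
jumps has codimension at least two, so no computation on it is required. For the
unpunctured case, where this locus is a divisor, they refer to Deligne. What we
add is the application of Hartogs' theorem to the intersection of the two
divisors, and the matrix $T$, which handles the rest of each divisor.

Section \ref{diff-sec} recalls the standard definitions of periods and of
$\Ber_1$. In Section \ref{det-sec} we study the matrix $T$. In Section
\ref{measure-sec} we recall the definition of the supermeasure and prove the
theorem. The results of \cite{FKP} on the super-Schottky ideal are a separate
matter and are not discussed here.

\subsection*{Conventions}
We work with complex supermanifolds in the classical topology, and
{\it regular} means holomorphic. A {\it supercurve} is a compact super Riemann
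surface of genus $g\ge2$. Vector bundles are $\mathbb Z/2$-graded, and their
morphisms are even. We write $S_{\bos}$ for the reduced space of $S$, and
$\ov S$ for the ringed space $S$ with the conjugate $\C$-algebra structure.
Pull-backs from the factors of a product are omitted from the notation. Sign
conventions and the normalization of the trace change $s$ only by a nonzero
constant, so we do not keep track of them.

\section{Differentials on supercurves}\label{diff-sec}

Let $S$ be a small contractible chart of $\SS^+$, and let $\pi\colon X\to S$ be the
universal supercurve. Sections of the relative Berezinian $\om=\om_{X/S}$ will be
called {\it differentials}. We denote by $(C_x,L_x)$ the curve and the
theta-characteristic at a point $x$, and by $U\subset S$ the open set where
$H^0(C_x,L_x)=0$. It is classical that the complement of $U$ is a divisor in
$S_{\bos}$, possibly empty (see \cite{T}). Since $S$ is contractible, we can
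identify all the spaces $H^1(C_x,\R)$ with one space $V$.

\subsection{Periods}
In superconformal coordinates $(z,\theta)$ the sheaf $\om$ has the odd generator
$[dz|d\theta]$, and the canonical derivation $\delta\colon\OO_X\to\om$ is
$$\delta\bigl(f(z)+\theta h(z)\bigr)=[dz|d\theta]\bigl(h(z)+\theta f'(z)\bigr).$$
So a differential $\phi$ has local primitives, unique up to functions on $S$.
Continuing a primitive along a loop in a fiber changes it by a function on $S$,
the {\it period} of $\phi$ along the loop. The periods are $\OO_S$-linear in
$\phi$ and define a morphism
\begin{equation}\label{per-eq}
\per\colon\pi_*\om\to V\ot_{\R}\OO_S,
\end{equation}
which is the connecting homomorphism of
$0\to\pi^{-1}\OO_S\to\OO_X\to\om\to0$.

Taking periods commutes with restriction to a fiber. On the fiber over $x$ we
have $\om=\om_{C_x}\oplus L_x$, with $\om_{C_x}$ even and $L_x$ odd, and the periods
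of an even differential are the classical periods of a $1$-form. We use them to
regard $H^0(C_x,\om_{C_x})$ as a subspace of $V\ot\C$.

\subsection{Polar parts and the line bundle $\Ber_1$}
Choose coordinates $(z,\theta)$ centered at a point of $X$. After shrinking $S$,
the equation $z=0$ defines a divisor $p\subset X$ meeting each $C_x$ in one point.
Fix $n\ge g$ and set
$$E=\pi_*\bigl(\om(np)\bigr),\qquad \wt P=\pi_*\bigl(\om(np)/\om\bigr).$$
The line bundles $\om_{C_x}(np)$ and $L_x(np)$ have degree $>2g-2$, so their
$H^1$ vanishes. By the base change theorem, $R^1\pi_*(\om(np))=0$ and $E$ is a
vector bundle with fibers
$$E|_x=H^0(C_x,\om_{C_x}(np))\oplus H^0(C_x,L_x(np)).$$
(This reduces to the classical theorem over $S_{\bos}$ on filtering $\om(np)$ by
the powers of the ideal generated by the odd functions on $S$.) By Riemann--Roch,
$E$ has rank $(g+n-1)|n$. The bundle of polar parts $\wt P$ has the basis
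$[dz|d\theta]\theta z^{-k}$, $[dz|d\theta]z^{-k}$, where $1\le k\le n$. The polar
part map $r\colon E\to\wt P$ has kernel $\pi_*\om$ and cokernel $R^1\pi_*\om$, and
by the definition of the Berezinian of cohomology,
$\Ber_1=\Ber(E)\ot\Ber(\wt P)^{-1}$.

Removing one point from $C_x$ does not change its first homology. Hence sections
of $E$ also have periods, that is, \eqref{per-eq} extends to a morphism of vector
bundles on the whole of $S$,
\begin{equation}\label{per-E-eq}
\per\colon E\to V\ot_{\R}\OO_S.
\end{equation}
For the same reason, a section of $E$ has zero period along a small circle around
$p$. In other words its residue, the coefficient of
$[dz|d\theta]\theta z^{-1}=\delta\log z$, vanishes. Thus $r$ takes values in the
subbundle $P\subset\wt P$ of polar parts with zero residue, which has rank
$(n-1)|n$. The residue trivializes $\wt P/P$, so
\begin{equation}\label{Ber1-eq}
\Ber_1=\Ber(E)\ot\Ber(P)^{-1}.
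\end{equation}

For $x\in U$ the kernel of $r|_x$ is $H^0(C_x,\om_{C_x})$, of dimension $g|0$, so
$r|_x$ maps onto $P|_x$ by a dimension count. Therefore $\La:=\pi_*\om|_U$ is a
vector bundle with fibers $H^0(C_x,\om_{C_x})$, and we have an exact sequence
\begin{equation}\label{La-seq}
0\to\La\to E|_U\xrightarrow{\ r\ }P|_U\to0.
\end{equation}
Together with \eqref{Ber1-eq} it gives $\Ber_1|_U=\Det(\La)$. This is the usual
identification, since the residue induces the trace map $R^1\pi_*\om\to\OO_S$.

\section{Determinants of periods}\label{det-sec}

We keep the notation of Section \ref{diff-sec}. For $Y$ a point and $\ker(\ell)$
Lagrangian, the following statement is part of \cite[Thm.\ 4.14]{FKP}, where it
is obtained by symplectic reduction. We prove it directly.

\begin{prop}\label{det-prop}
Let $Y$ be a complex supermanifold, and let
$\ell\colon V\ot_{\R}\OO_{S\times Y}\to W$ be a morphism to a vector bundle of rank
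$g|0$. Assume that at every point $(x,y)$ it maps $H^0(C_x,\om_{C_x})$
isomorphically onto $W|_{(x,y)}$. Then the section
$$\det\bigl(\ell\circ\per\colon\La\to W\bigr)^{-1}$$
of $\Ber_1\ot\Det(W)^{-1}$ over $U\times Y$ extends to a regular section over
$S\times Y$.
\end{prop}

\begin{proof}
Using \eqref{per-E-eq}, consider the morphism
$$T=(\ell\circ\per,\ r)\colon E\to W\oplus P$$
between two bundles of rank $(g+n-1)|n$ on $S\times Y$. Over $U\times Y$ it maps
$\La$ isomorphically onto $W$, and on the quotients it induces the identification
$E/\La=P$ of \eqref{La-seq}. Hence, in terms of \eqref{Ber1-eq}, our section is
$\ber(T)^{-1}$.

Since $U$ is dense, it is enough to extend this section near each point $(x,y)$.
Choose bases of $E$, $W$ and $P$ near $(x,y)$, and write
$$T=\begin{pmatrix}T_{00}&T_{01}\\ T_{10}&T_{11}\end{pmatrix},$$
where the index $0$ refers to even basis vectors and $1$ to odd ones. The value
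of $T_{00}$ at $(x,y)$ sends a form $\alpha\in H^0(C_x,\om_{C_x}(np))$ to
$\ell(\per\alpha)$ and the polar part of $\alpha$. If the polar part vanishes, then
$\alpha$ is holomorphic. If also $\ell(\per\alpha)=0$, then $\alpha=0$ by
assumption. So the square matrix $T_{00}$ is invertible near $(x,y)$. Clearing the
block $T_{10}$ by row operations, we get
\begin{equation}\label{main-eq}
\ber(T)^{-1}=\frac{\det\bigl(T_{11}-T_{10}T_{00}^{-1}T_{01}\bigr)}{\det(T_{00})},
\end{equation}
and the right-hand side is regular near $(x,y)$.
\end{proof}

\begin{remark}
The more familiar formula for the Berezinian gives
$$\ber(T)^{-1}=\det(T_{11})\cdot\det\bigl(T_{00}-T_{01}T_{11}^{-1}T_{10}\bigr)^{-1}.$$
The kernel of $T_{11}$ at $(x,y)$ is $H^0(C_x,L_x)$, so $T_{11}^{-1}$ has a pole
along the theta-null divisor. Expanding in the nilpotent matrix
$T_{01}T_{11}^{-1}T_{10}$ produces terms with up to $g-1$ factors $T_{11}^{-1}$. The
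bound $g\le11$ in \cite{FKP} comes from estimating an expansion of this kind term
by term. Formula \eqref{main-eq} shows that no pole survives in the sum.
\end{remark}

\section{The supermeasure}\label{measure-sec}

\subsection{The pairing and the statement of the theorem}\label{pairing-sec}
We follow the definition in \cite[Sec.\ 5.2]{FKP}. Let $((C,L),(C,L'))$ be a point
of the quasi-diagonal, and let $S$ and $S'$ be small charts of $\SS^+$ around
$(C,L)$ and $(C,L')$. Objects attached to $S'$ are marked with a prime. For both
charts we have $V=H^1(C,\R)$, with its intersection form $(\cdot,\cdot)$. This form
induces the classical pairings
\begin{equation}\label{classical-eq}
H^0(C_x,\om_{C_x})\ot\ov{H^0(C'_y,\om_{C'_y})}\to\C,\qquad x\in S,\ y\in S',
\end{equation}
which depend continuously on $(x,y)$ and do not involve the
theta-characteristics. At the chosen point \eqref{classical-eq} is
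$\int_C\alpha\wedge\ov\beta$, which is nondegenerate since
$i\int_C\alpha\wedge\ov\alpha>0$ for $\alpha\neq0$. We shrink the charts so that
\eqref{classical-eq} is nondegenerate for all $(x,y)$.

Since $V$ is real, the period map of $S'$ has a conjugate
$\ov{\per}\colon\ov{\La'}\to V\ot_{\R}\OO_{\ov{U'}}$. Over $U\times\ov{U'}$ we get a
morphism
$$H\colon\La\to\ov{\La'}^{\,\vee},\qquad H(\phi)(\psi)=(\per\phi,\ \ov{\per}\,\psi).$$
Its value at $(x,y)$ is \eqref{classical-eq}, so it is an isomorphism. One sets
$$s=\det(H)^{-1}\in H^0\bigl(U\times\ov{U'},\ \Ber_1\boxtimes\ov{\Ber_1}\bigr).$$
The super Mumford isomorphism \cite{V} is an isomorphism of line bundles
$\Ber_1^{5}\simeq\Ber(\Omega^1_{\SS^+})$ on the whole of $\SS^+$. Together with its
conjugate, it takes $s^5$ to a section of the holomorphic Berezinian of
$\SS^+\times\ov{\SS^+}$. This section is the supermeasure.

\begin{theorem}\label{main-thm}
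For every $g\ge2$, the section $s$ extends to a regular section of
$\Ber_1\boxtimes\ov{\Ber_1}$ on a neighborhood of the quasi-diagonal in
$\SS^+\times\ov{\SS^+}$. Hence the supermeasure is regular on this neighborhood.
\end{theorem}

\subsection{Proof of Theorem \ref{main-thm}}
Since $U\times\ov{U'}$ is dense in $S\times\ov{S'}$, local extensions of $s$ are
unique and glue together. So it is enough to extend $s$ to $S\times\ov{S'}$, for
charts as in Section \ref{pairing-sec} on which $\Ber_1$ is trivial.

Apply Proposition \ref{det-prop} to
$$Y=\ov{U'},\qquad W=\ov{\La'}^{\,\vee},\qquad \ell(v)(\psi)=(v,\ \ov{\per}\,\psi).$$
Its assumption is the nondegeneracy of \eqref{classical-eq}, and
$\ell\circ\per=H$ on $\La$. Thus $s$ extends to $S\times\ov{U'}$. Exchanging the two
charts and conjugating replaces $H$ by minus its transpose, so $s$ also extends to
$U\times\ov{S'}$. These two open sets meet in $U\times\ov{U'}$, so $s$ is regular on
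their union.

The complement of the union is the product of two divisors,
$$(S\setminus U)\times\ov{(S'\setminus U')}\subset S_{\bos}\times\ov{S'_{\bos}},$$
so it is empty or has codimension two. Expand $s$ in the odd coordinates of
$S\times\ov{S'}$. The coefficients are ordinary holomorphic functions, defined
outside this subset. By Hartogs' theorem (the second Riemann extension theorem,
\cite[Ch.\ 7, \S1]{GR}), a holomorphic function on the complement of a closed
analytic subset of codimension $\ge2$ in a complex manifold extends to the whole
manifold. Hence all the coefficients extend, and so does $s$. \qed

\end{document}
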